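\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\OO{\mathcal O}
\def\YY{\mathcal Y}
\def\cZ{\mathcal Z}
\def\uu{\mathbf u}
\def\bg{\mathbf g}
\def\bA{\mathbf A}
\def\bB{\mathbf B}
\def\kschur{s^{(k)}}
\def\nckschur{\mathfrak s^{(k)}}
\def\klr{c^{\lambda,(k)}_{\mu,\nu}}
\def\lr{c^{\lambda}_{\mu,\nu}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\code}{code}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

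\begin{document}

\title[A Littlewood--Richardson bound for $k$-Schur functions]{A Littlewood--Richardson bound for products of $k$-Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every $k$-Littlewood--Richardson coefficient is at most the Littlewood--Richardson coefficient indexed by the same three partitions, as conjectured by Lapointe, Lascoux and Morse. This bounds all coefficients of the non-commutative $k$-Schur functions. It also bounds the Schubert structure constants and Gromov--Witten invariants of flag varieties by values of Kostant's partition function.
\end{abstract}

\maketitle

\section{Introduction}

Lapointe, Lascoux and Morse \cite{LLM03} discovered the $k$-Schur functions while searching for a refinement of Macdonald positivity. These functions $\kschur_\lambda$ are indexed by the partitions with parts at most $k$, and they agree with the Schur functions when $k$ is large. Lam \cite{Lam08} proved that they form the Schubert basis of the homology of the affine Grassmannian of $SL_{k+1}$.

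A central question about this basis is how it multiplies. The \emph{$k$-Littlewood--Richardson coefficients} are defined by
\begin{equation}\label{eq:klr}
\kschur_\mu\,\kschur_\nu=\sum_\lambda \klr\,\kschur_\lambda .
\end{equation}
They include the fusion coefficients of type $A$ \cite{LM08} and all three-point Gromov--Witten invariants of complete flag varieties \cite{LS10,LL12}. In particular, they include the structure constants of Schubert polynomials. By \cite{Lam06}, they are also the coefficients of the non-commutative $k$-Schur functions in the affine nilCoxeter algebra,
\begin{equation}\label{eq:expansion}
\nckschur_\nu=\sum_{w} d^w_\nu\,\uu_w .
\end{equation}
Berg, Saliola and Serrano \cite{BSS12} computed \eqref{eq:expansion} for a maximal rectangle with part of a row or column removed, extending \cite{BBTZ11}. Rules for other families appear in \cite{MS16,BMPS20}, and \cite{Yu26} treats the product of a Schubert polynomial with a two-row Schur polynomial.

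The first papers on the subject \cite{LLM03,LM03} conjecture that \eqref{eq:klr} refines the Littlewood--Richardson rule $s_\mu s_\nu=\sum_\lambda \lr s_\lambda$, in the sense that
\begin{equation}\label{eq:conjecture}
0\le \klr\le \lr\qquad\text{for all $k$-bounded partitions $\lambda,\mu,\nu$.}
\end{equation}
(Those papers use earlier definitions of the functions. We use the definition that is now standard, as in \cite{LM07,Lam08,BSS12}.) The lower bound follows from \cite{Lam08}. The upper bound was known for large $k$, for the Pieri rule \cite{LM07}, and for fusion coefficients, where it reflects the inclusion of conformal blocks in the space of invariants \cite{Bea96}. As far as we know, the general case was open.

In this article we prove \eqref{eq:conjecture}; see Theorem \ref{thm:main}. Section \ref{sec:jets} defines explicit determinants that are highest weight vectors in a tensor product of two representations of $GL_{k+1}$. Section \ref{sec:details} attaches one such vector to each point of an intersection counted by $\klr$, and shows that these vectors are linearly independent. Section \ref{sec:expansions} draws the consequences. Among them is the bound
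\[
c^w_{u,v}\le \mathcal P\big(\code(w)-\code(u)-\code(v)\big)
\]
for the structure constants of Schubert polynomials, where $\mathcal P$ is Kostant's partition function; see Theorem \ref{thm:flags}. Thus $\klr$ is always the size of a subset of the Littlewood--Richardson tableaux of shape $\lambda/\mu$ and content $\nu$. We do not give a combinatorial description of such a subset.

\subsection{Related ideas}
The idea of obtaining independent invariants from the points of a transverse intersection, through a diagonal matrix of determinants, is due to Belkale \cite{Bel04}. It is also used in \cite{DSW07,MO07}. Placing two Schubert varieties at distinct points of a line is the fusion construction of Beilinson and Drinfeld \cite{BD}. In our setting the determinants depend on matrices of power series, so at first they have no relation to representations of $GL_{k+1}$. The new step is Lemma \ref{lem:constant}, which uses transversality to build a connection whose flat sections make these matrices constant. It was suggested by Atiyah's obstruction to the existence of a connection \cite{Ati57}.

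\section{Background and Notation}

\subsection{Affine symmetric group}
Throughout, $k\geq1$ and $n=k+1$. The affine symmetric group $W$ consists of the bijections $w$ of $\ZZ$ with $w(p+n)=w(p)+n$ and $\sum_{i=1}^n (w(i)-i)=0$. A simple generator moves each integer by at most one, so $|w(p)-p|\le\ell(w)$. Let $W^0$ be the set of $w\in W$ with $w(1)<\dots<w(n)$.

For $w\in W^0$, call the integers $w(j)+mn$ with $1\le j\le n$ and $m\ge0$ \emph{gaps}. Call the remaining integers $b_1>b_2>\cdots$ \emph{beads}. The number of gaps below $b_r$ is the $r$-th part of an $n$-core. The number of gaps between $b_r-n$ and $b_r$ is the $r$-th part of a $k$-bounded partition $\lambda$. These are the bijections of \cite{LM05}. We write $w=w_\lambda$, and then $\ell(w_\lambda)=|\lambda|$. Bruhat order on $W^0$ is containment of cores \cite{Las01,LM05}. Equivalently,
\begin{equation}\label{eq:bruhat}
w_\lambda\le w_\rho\iff\text{for all $q$, $w_\rho$ has at least as many gaps $\le q$ as $w_\lambda$.}
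\end{equation}
We write $\lambda'$ for the ordinary conjugate of $\lambda$.

\begin{Lemma}\label{lem:columns}
For $1\le i\le n$, the number of beads of $w_\lambda$ greater than $w_\lambda(i)$ is
\[
\lambda'_i=\sum_{j>i}\left\lfloor\frac{w_\lambda(j)-w_\lambda(i)}{n}\right\rfloor .
\]
\end{Lemma}

\begin{proof}
The integer in $(b_r-n,b_r]$ congruent to $w_\lambda(j)$ is a gap exactly when $w_\lambda(j)<b_r$. Hence $\lambda_r\ge i$ if and only if $b_r>w_\lambda(i)$. The formula follows because the beads are the integers $w_\lambda(j)-mn$ with $m\ge1$.
\end{proof}

\subsection{Affine Grassmannian}
Let $\OO=\CC[[t]]$, and put $\epsilon_{i+mn}=t^me_i$, where $e_1,\dots,e_n$ is the standard basis of $\CC^n$. For $w\in W$, let $\dot w$ be the matrix over $\CC[t,t^{-1}]$ with $\dot w\epsilon_p=\epsilon_{w(p)}$.

For $v\in\CC((t))^n$, the \emph{order} $\ord v$ is the least $p$ such that $\epsilon_p$ occurs in $v$. For $v\in\CC((t^{-1}))^n$, the \emph{degree} $\deg v$ is the greatest such $p$. A matrix $A$ \emph{raises order} if $\ord Av>\ord v$ for all $v\ne0$. It \emph{lowers degree} if $\deg Av<\deg v$ for all $v\neq0$. Applying $A$ to $e_1,\dots,e_n$ gives two facts.
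\begin{description}
\item[T1] If $tA$ raises order, then $\tr A\in\OO$.
\item[T2] If $tA$ lowers degree, then the entries of $A$ lie in $t^{-1}\CC[[t^{-1}]]$, and $\tr A$ lies in $t^{-2}\CC[[t^{-1}]]$.
\end{description}

The Iwahori subgroup $I\subset GL_n(\OO)$ consists of the matrices that preserve order. Its Lie algebra consists of the matrices that never decrease order. The affine Grassmannian $\Gr$ is the set of lattices $g\OO^n$ with $g\in SL_n(\CC((t)))$. It is the disjoint union of the Schubert cells $X^\circ_\lambda=I\dot w_\lambda\OO^n\cong\CC^{|\lambda|}$. The orders of the nonzero vectors of a lattice in $X^\circ_\lambda$ are the gaps of $w_\lambda$. The closure $X_\lambda$ is the union of the $X_\rho^\circ$ with $w_\rho\le w_\lambda$.

Each $N\in\Gr$ equals $\phi_N\OO^n$ for a unique Laurent polynomial loop $\phi_N:S^1\to SU(n)$ with $\phi_N(1)=1$, and $\phi_N$ depends continuously on $N$ \cite[Chapter 8]{PS86}. The map $(N,N')\mapsto\phi_NN'$ induces the Pontryagin product on $H_*(\Gr)$.

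\subsection{$k$-Schur functions}
The $k$-Schur functions form a basis of the ring $\Lambda_{(k)}=\ZZ[h_1,\dots,h_k]$ \cite{LM07}. We use them only through the following theorem.

\begin{Theorem}[\cite{Lam08}]\label{thm:lam}
The map $[X_\lambda]\mapsto\kschur_\lambda$ is a ring isomorphism $H_*(\Gr)\to\Lambda_{(k)}$.
\end{Theorem}

\subsection{Non-commutative $k$-Schur functions}
The affine nilCoxeter algebra has a basis $\{\uu_w\}_{w\in W}$, in which $\uu_v\uu_w$ is $\uu_{vw}$ if the lengths add and is zero otherwise. Lam \cite{Lam06} embedded $\Lambda_{(k)}$ in this algebra, and $\nckschur_\nu$ is the image of $\kschur_\nu$. By \cite[Proposition 42]{Lam06}, the coefficients in \eqref{eq:expansion} satisfy
\begin{equation}\label{eq:d=c}
d^w_\nu=\klr\qquad\text{whenever $w_\lambda=w\,w_\mu$ and $|\lambda|=\ell(w)+|\mu|$.}
\end{equation}

\subsection{Highest weight vectors}
Let $\alpha$ be a partition with at most $n$ parts. For a triangular matrix $b$, write $b^\alpha=\prod_i b_{ii}^{\alpha_i}$. Let $V_\alpha$ be the space of polynomials $f$ on $\Mat_n(\CC)$ with $f(bA)=b^\alpha f(A)$ for all lower triangular $b$. Under right translation, $V_\alpha$ is the irreducible representation of $GL_n$ with character $s_\alpha$ \cite[Chapters 8 and 9]{Ful97}.

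For $k$-bounded partitions $\lambda,\mu,\nu$, let $\mathcal H^\lambda_{\mu,\nu}$ be the space of polynomials $F(A_0,A_1)$ in $V_{\mu'}\otimes V_{\nu'}$ with
\[
F(A_0b,A_1b)=b^{\lambda'}F(A_0,A_1)\qquad\text{for all upper triangular }b.
\]
These are the highest weight vectors of weight $\lambda'$, so
\begin{equation}\label{eq:dimH}
\dim\mathcal H^\lambda_{\mu,\nu}=c^{\lambda'}_{\mu',\nu'}=\lr .
\end{equation}

\section{Jet operators}\label{sec:jets}

In this section we use a $k$-bounded partition $\lambda$ to grade the matrix monomials $t^mE_{ij}$. The \emph{$\lambda$-weight} of $t^mE_{ij}$ is
\[
w_\lambda(i)-w_\lambda(j)+mn .
\]
It is the amount by which $\dot w_\lambda t^mE_{ij}\dot w_\lambda^{-1}$ shifts the index of any $\epsilon_p$ that it does not kill. Weights add under multiplication, and integration in $t$ adds $n$ to the weight. No monomial with $m\ge0$ has weight $-n$.

\begin{Definition}
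Let $\YY_\lambda$ be the span of the monomials with $m\ge0$ and $\lambda$-weight less than $-n$. Let $\cZ_\lambda\subset\Mat_n(\OO)$ consist of the series whose monomials all have $\lambda$-weight greater than $-n$. Then $\Mat_n(\OO)=\YY_\lambda\oplus\cZ_\lambda$, and $\pi_\lambda$ denotes the projection onto $\YY_\lambda$.
\end{Definition}

The monomial $t^mE_{ij}$ lies in $\YY_\lambda$ exactly when $0\le m<\lfloor(w_\lambda(j)-w_\lambda(i))/n\rfloor$. So the matrices in $\YY_\lambda$ are strictly upper triangular. By Lemma \ref{lem:columns}, exactly $\lambda'_i$ of these monomials lie in row $i$, and $\dim\YY_\lambda=|\lambda|$.

From now on, $\lambda,\mu,\nu$ are $k$-bounded partitions with $|\lambda|=|\mu|+|\nu|>0$. For a rational function or matrix $f$, let $f^{[a]}$ denote the expansion of $f(t+a)$ at $t=0$.

\begin{Definition}
For pairs $\bA=(A_0,A_1)$ and $\bB=(B_0,B_1)$ of matrices over $\OO$, the \emph{jet operator} $\Theta_{\bA,\bB}:\YY_\lambda\to\YY_\mu\oplus\YY_\nu$ is
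\[
\Theta_{\bA,\bB}(Y)=\Big(\pi_\mu\big(A_0Y^{[0]}B_0\big),\ \pi_\nu\big(A_1Y^{[1]}B_1\big)\Big).
\]
When $\bA$ and $\bB$ are constant, let $\Delta_\bB(\bA)$ be the determinant of $\Theta_{\bA,\bB}$ in the monomial bases, taken in a fixed order. Let $\mathcal D^{\lambda,(k)}_{\mu,\nu}$ be the span of the polynomials $\Delta_\bB$ over all constant $\bB$.
\end{Definition}

\begin{Example}\label{ex:jets}
Let $k=2$, $\mu=(1,1)$ and $\nu=(1)$. We need the following spaces.
\[
\begin{array}{c|c|l}
\rho&[w_\rho(1),w_\rho(2),w_\rho(3)]&\text{basis of }\YY_\rho\\\hline
(1)&[0,2,4]&E_{13}\\
(1,1)&[-1,3,4]&E_{12},\ E_{13}\\
(1,1,1)&[-2,3,5]&E_{12},\ E_{13},\ tE_{13}\\
(2,1)&[-1,1,6]&E_{13},\ E_{23},\ tE_{13}
\end{array}
\]
Write $A_0=(a_{ij})$, $A_1=(\tilde a_{ij})$, $B_0=(b_{ij})$ and $B_1=(\tilde b_{ij})$. For $\lambda=(1,1,1)$,
\[
\Delta_\bB(\bA)=\det\begin{pmatrix}
a_{11}b_{22}&a_{11}b_{32}&0\\
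a_{11}b_{23}&a_{11}b_{33}&0\\
\tilde a_{11}\tilde b_{23}&\tilde a_{11}\tilde b_{33}&\tilde a_{11}\tilde b_{33}
\end{pmatrix}
=a_{11}^2\,\tilde a_{11}\,(b_{22}b_{33}-b_{23}b_{32})\,\tilde b_{33}.
\]
For $\lambda=(2,1)$, the first two rows of the matrix are both multiples of $(a_{11},a_{12},0)$, so $\Delta_\bB=0$. This agrees with $s^{(2)}_{11}s^{(2)}_1=s^{(2)}_{111}$, whereas $s_{11}s_1=s_{111}+s_{21}$.
\end{Example}

\begin{Proposition}\label{prop:highest}
The space $\mathcal D^{\lambda,(k)}_{\mu,\nu}$ is contained in $\mathcal H^\lambda_{\mu,\nu}$.
\end{Proposition}

\begin{proof}
Moving a monomial to a row of smaller index decreases its weight. Hence left multiplication by a constant upper triangular matrix $b$ preserves $\YY_\lambda$. It acts triangularly on the monomial basis, with determinant $b^{\lambda'}$. This gives $\Delta_\bB(A_0b,A_1b)=b^{\lambda'}\Delta_\bB(A_0,A_1)$.

In the same way, left multiplication by a constant lower triangular matrix $b$ preserves $\cZ_\mu$. It acts on $\Mat_n(\OO)/\cZ_\mu$ with determinant $b^{\mu'}$. This gives $\Delta_\bB(bA_0,A_1)=b^{\mu'}\Delta_\bB(A_0,A_1)$. The same argument applies to $A_1$ and $\nu$.
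\end{proof}

\section{The details}\label{sec:details}

\subsection{Goal of Section \ref{sec:details}}
For a pair $\bg=(g_0,g_1)$ of invertible matrices, write $\bg^{-1}=(g_0^{-1},g_1^{-1})$. We will prove the following statement.

\begin{Theorem}\label{thm:diagonal}
Let $c=\klr$. There are pairs $\bg_1,\dots,\bg_c$ of matrices in $GL_n(\CC)$ such that $\Delta_{\bg_s}(\bg_r^{-1})\ne0$ if and only if $r=s$.
\end{Theorem}

We first realize $c$ as the number of points in a transverse intersection. Each point gives a pair of matrices over $\OO$, and these pairs have the required property. The last step replaces them by constant matrices.

\subsection{Modules of polynomial vectors}
Put $K=|\lambda|$. Let $Q$ be the variety of $\CC[t]$-submodules $M\subset\CC[t]^n$ of codimension $2nK$. This is a Quot scheme of the affine line. It is smooth, with tangent spaces
\[
T_MQ=\Hom(M,\CC[t]^n/M)=\Hom(M,\CC[t]^n)/\Hom(M,M).
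\]
We represent a tangent vector by a rational matrix $\xi$ with $\xi M\subset\CC[t]^n$. If the columns of $P$ form a basis of $M$, then $\xi$ is the deformation with basis $(1+\varepsilon\xi)P$.

The degrees of the nonzero vectors of $M$ form a set of positive integers that is closed under adding $n$ and omits exactly $2nK$ of them. So it is obtained by adding $2nK$ to the gaps of a unique $w_\rho$. Let $\Omega^\circ_\rho\subset Q$ be the set of modules that give $\rho$, and let $\Omega_\rho$ be its closure. Only finitely many $\Omega_\rho^\circ$ are nonempty, and $\Omega^\circ_\lambda$ is one of them.

A matrix $P$ is \emph{adapted} to $M\in\Omega^\circ_\rho$ if its $j$-th column lies in $M$ and has degree $y_j=w_\rho(j)+2nK$ for every $j$. The $y_j$ are distinct modulo $n$. Therefore $P\,t^{-2K}\dot w_\rho^{-1}$ preserves degree, and the columns of $P$ form a basis of $M$. If $P$ and $P'$ are adapted to two modules in $\Omega_\rho^\circ$, it follows that
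\begin{equation}\label{eq:infinity}
t\,PYP'^{-1}\text{ lowers degree for every }Y\in\YY_\rho .
\end{equation}

For a rational function $f$, let $\Res f$ be the coefficient of $t^{-1}$ in its expansion at infinity. This is the sum of the residues of $f\,dt$ at the points of $\CC$. For $P$ adapted to $M$ and $Y\in\YY_\rho$, define
\[
\omega_Y(\xi)=\Res\tr\big(PYP^{-1}\xi\big).
\]
This is a linear form on $T_MQ$, because an endomorphism of $M$ has polynomial trace.

\begin{Lemma}\label{lem:cells}
Let $M\in\Omega^\circ_\rho$ and let $P$ be adapted to $M$.
\begin{enumerate}
\item $\Omega^\circ_\rho$ is a locally closed affine space of codimension $|\rho|$.
\item If $Y\in\YY_\rho$ is nonzero, then $\omega_Y(\xi)\ne0$ for some polynomial matrix $\xi$.
\item The map $Y\mapsto\omega_Y$ identifies $\YY_\rho$ with the conormal space of $\Omega^\circ_\rho$ at $M$.
\item If $\Omega_\rho$ meets $\Omega^\circ_\sigma$, then $w_\rho\le w_\sigma$.
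\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $S$ be the set of positive integers that are not of the form $y_j+mn$ with $m\ge0$. Consider the open set of modules for which $\{\epsilon_p\}_{p\in S}$ is a basis of the quotient. Such a module contains unique vectors
\begin{equation}\label{eq:chart}
\epsilon_{y_j}+\sum_{p\in S}a_{pj}\epsilon_p\qquad(1\le j\le n).
\end{equation}
The $a_{pj}$ are free coordinates on this open set, since any values define an action of $t$ on the span of $\{\epsilon_p\}_{p\in S}$ together with a surjection from $\CC[t]^n$. The set $\Omega_\rho^\circ$ lies in this chart and is given by $a_{pj}=0$ for $p>y_j$. By Lemma \ref{lem:columns}, the number of these equations is $\sum_j\rho'_j=|\rho|$.

(2) If $\omega_Y$ vanishes on all polynomial matrices, then the expansion of $PYP^{-1}$ at infinity has no negative powers of $t$. By \eqref{eq:infinity} and (T2), it has only negative powers. Hence $Y=0$.

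(3) A tangent vector to $\Omega_\rho^\circ$ changes the vectors \eqref{eq:chart} by terms of smaller degree. So it is represented by a matrix $\xi$ that lowers degree. Then $tPYP^{-1}\xi$ lowers degree, and $\omega_Y(\xi)=0$ by (T2). The map is injective by (2), and both spaces have dimension $|\rho|$.

(4) The number of degrees $\le q$ is $\dim\big(M\cap\langle\epsilon_1,\dots,\epsilon_q\rangle\big)$, which is upper semicontinuous in $M$. Now apply \eqref{eq:bruhat}.
\end{proof}

\subsection{From products to intersections}
For $M\in Q$ and $a\in\{0,1\}$, let $M^{[a]}\subset\OO^n$ be the $\OO$-span of the vectors $v^{[a]}$ with $v\in M$. By the Chinese remainder theorem, any two submodules of $\OO^n$ of codimension $nK$ arise as $M^{[0]}$ and $M^{[1]}$ for a unique $M\in Q$. The quotient $\CC[t]^n/M$ is then supported on $\{0,1\}$.

All gaps of an element of length at most $K$ exceed $-K$. So $t^KN\subset\OO^n$ for every $N$ in $X_\mu$ or $X_\nu$. We obtain a projective subvariety
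\[
\Pi=\big\{M\in Q:\ M^{[0]}\in t^KX_\mu,\ M^{[1]}\in t^KX_\nu\big\},
\]
onto which $X_\mu\times X_\nu$ maps bijectively.

\begin{Lemma}\label{lem:number}
The intersection number of $\Pi$ and $\Omega_\lambda$ in $Q$ is $\klr$.
\end{Lemma}

\begin{proof}
Let $\Gr'$ be the set of $N\in\Gr$ with $t^{2K}N\subset\OO^n$. It is a closed finite union of Schubert cells, so $H_*(\Gr')$ injects into $H_*(\Gr)$. Define $\iota:\Gr'\to Q$ by $\iota(N)=t^{2K}N\cap\CC[t]^n$.

For $(N,N')\in X_\mu\times X_\nu$, put $A=t^K\phi_N$ and $B=t^K\phi_{N'}$. These are polynomial matrices of bounded degree with determinant $t^{nK}$, and $A(1)=1$. The modules
\[
A(t)B(t-s)\,\CC[t]^n\qquad(0\le s\le1)
\]
define a homotopy of maps $X_\mu\times X_\nu\to Q$. At $s=0$ we get $\iota(\phi_NN')$. At $s=1$ we get the module $M$ with $M^{[0]}=t^KN$ and $M^{[1]}=A(1+t)\,t^KN'$. Now replace $A(1+t)$ by $A(1+st)\in GL_n(\OO)$ and let $s$ decrease to $0$. This deforms the map to the parametrization of $\Pi$. By Theorem \ref{thm:lam},
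\[
[\Pi]=\sum_{|\rho|=K}c^{\rho,(k)}_{\mu,\nu}\,[\iota(X_\rho)]\qquad\text{in }H_*(Q).
\]

It remains to intersect $\iota(X_\rho)$ with $\Omega_\lambda$ when $|\rho|=K$. Suppose that $M$ lies in both, say $M\in\iota(X_\tau^\circ)\cap\Omega^\circ_\sigma$. For each $q$, the space $M\cap\langle\epsilon_1,\dots,\epsilon_q\rangle$ injects into the image of $M$ modulo $\langle\epsilon_p:p>q\rangle$. The first space has dimension equal to the number of degrees $\le q$, and the second to the number of orders $\le q$. Hence $w_\sigma\le w_\tau$ by \eqref{eq:bruhat}, and
\[
w_\lambda\le w_\sigma\le w_\tau\le w_\rho .
\]
The outer terms have equal length, so all four are equal. The injections above are then bijections. Thus $M$ is closed under truncation, and it is the monomial module $\iota(\dot w_\lambda\OO^n)$.

At this point, tangent vectors to $\iota(X_\lambda^\circ)$ are represented by matrices that never decrease order. In the chart \eqref{eq:chart} they change only the $a_{pj}$ with $p>y_j$. Since $\iota(X^\circ_\lambda)$ has dimension $K$, it is transverse to $\Omega^\circ_\lambda$. So the intersection number is $1$ if $\rho=\lambda$ and $0$ otherwise.
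\end{proof}

The connected group $\mathcal G=GL_n(\OO/t^{nK})\times GL_n(\OO/t^{nK})$ acts on the modules $M$ for which $M^{[0]}$ and $M^{[1]}$ both have codimension $nK$. By the Chinese remainder theorem, the tangent space to an orbit consists of the classes of all polynomial matrices $\xi$.

\begin{Proposition}\label{prop:points}
For general $\eta\in\mathcal G$, the set $\eta\Pi\cap\Omega_\lambda$ has exactly $\klr$ points. They lie in $\Omega^\circ_\lambda$ and in the open cell of $\eta\Pi$, and the intersection is transverse at each of them.
\end{Proposition}

\begin{proof}
Let $C\subset\Pi$ be the image of a product of two Schubert cells. By parts (2) and (3) of Lemma \ref{lem:cells}, the action map $\mathcal G\times C\to Q$ is transverse to every $\Omega^\circ_\rho$. Apply generic smoothness to the projection from the preimage of $\Omega^\circ_\rho$ to $\mathcal G$, as in \cite{Kle74}. It shows that for general $\eta$, each $\eta C$ is transverse to each $\Omega^\circ_\rho$.

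Every cell of $\Pi$ except the open one has dimension less than $K$. Every $\Omega_\rho^\circ$ that meets $\Omega_\lambda$, except $\Omega_\lambda^\circ$, has codimension greater than $K$ by Lemma \ref{lem:cells}. So only the two open cells can meet. Since $\mathcal G$ is connected, Lemma \ref{lem:number} gives the number of points.
\end{proof}

\subsection{From intersection points to jet operators}
Fix $\eta$ as in Proposition \ref{prop:points}, and lift its two components to $\eta_0,\eta_1\in GL_n(\OO)$. Call the points of $\eta\Pi\cap\Omega_\lambda$ \emph{solutions}. To treat the points $0$ and $1$ together, write $\mu^0=\mu$ and $\mu^1=\nu$.

\begin{Definition}
A \emph{presentation} of a solution $M$ is a pair $(P,\bg)$, where $P$ is adapted to $M$ and $\bg=(g_0,g_1)\in GL_n(\OO)^2$ satisfies
\[
P^{[a]}g_a\in\eta_a\,I\,t^K\dot w_{\mu^a}\qquad(a=0,1).
\]
\end{Definition}

Presentations exist, because both $P^{[a]}$ and some element of the set on the right are bases of $M^{[a]}$. If $C\in\cZ_{\mu^a}$, then $t\,\dot w_{\mu^a}C\dot w_{\mu^a}^{-1}$ raises order. Hence, for presentations $(P,\bg)$ and $(P',\bg')$ of any two solutions,
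\begin{equation}\label{eq:local}
t\,\eta_a^{-1}\big(P^{[a]}g_a\big)\,C\,\big(P'^{[a]}g'_a\big)^{-1}\eta_a\ \text{ raises order for every }C\in\cZ_{\mu^a}.
\end{equation}

\begin{Lemma}\label{lem:same}
If $(P,\bg)$ is a presentation of a solution $M$, then $\Theta_{\bg^{-1},\bg}$ is invertible.
\end{Lemma}

\begin{proof}
Let $Y$ be in the kernel, so that $g_a^{-1}Y^{[a]}g_a\in\cZ_{\mu^a}$ for $a=0,1$. By \eqref{eq:local}, the matrix $t\,\eta_a^{-1}(PYP^{-1})^{[a]}\eta_a$ raises order.

The open cell of $\eta\Pi$ is an orbit of $\eta_0I\eta_0^{-1}\times\eta_1I\eta_1^{-1}$. So a tangent vector to $\eta\Pi$ at $M$ is represented by a polynomial matrix $\xi$ such that each $\eta_a^{-1}\xi^{[a]}\eta_a$ never decreases order. By (T1), the function $\tr(PYP^{-1}\xi)$ is regular at $0$ and $1$. It has no other poles in $\CC$, so $\omega_Y(\xi)=0$.

Thus $\omega_Y$ vanishes on the tangent spaces of both $\eta\Pi$ and $\Omega^\circ_\lambda$. By transversality $\omega_Y=0$, and hence $Y=0$. The source and target of $\Theta_{\bg^{-1},\bg}$ have the same dimension.
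\end{proof}

\begin{Lemma}\label{lem:different}
If $(P,\bg)$ and $(P',\bg')$ are presentations of distinct solutions $M$ and $M'$, then $\Theta_{\bg^{-1},\bg'}$ is not invertible.
\end{Lemma}

\begin{proof}
For $a=0,1$ and $C\in\Mat_n(\OO)$, let $\psi_a(C)$ be the coefficient of $t^{-1}$ in
\[
\tr\Big(\big(P^{[a]}g_a\big)\,C\,\big(P'^{[a]}g'_a\big)^{-1}\Big).
\]
By \eqref{eq:local} and (T1), the form $\psi_a$ vanishes on $\cZ_{\mu^a}$. So $\psi_a=\psi_a\circ\pi_{\mu^a}$.

Let $Y\in\YY_\lambda$. The matrix $PYP'^{-1}$ has no poles in $\CC$ other than $0$ and $1$. Therefore
\[
(\psi_0\oplus\psi_1)\big(\Theta_{\bg^{-1},\bg'}(Y)\big)
=\sum_{a=0,1}\psi_a\big(g_a^{-1}Y^{[a]}g'_a\big)
=\Res\tr\big(PYP'^{-1}\big)=0,
\]
where the last equality follows from \eqref{eq:infinity} and (T2).

If $\Theta_{\bg^{-1},\bg'}$ were surjective, then $\psi_0$ and $\psi_1$ would vanish identically. This says that $P'^{-1}P$ is regular at $0$ and $1$, so it is a polynomial matrix. Then $M\subset M'$. The two modules have the same codimension, so $M=M'$, a contradiction.
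\end{proof}

\subsection{From power series to constant matrices}
Write $\partial=d/dt$. We now use Lemma \ref{lem:same} to find a connection $\partial+Y$ that is compatible with the conditions at $0$, $1$ and $\infty$, and we pass to a basis of flat sections.

\begin{Lemma}\label{lem:constant}
Every solution has a presentation $(P,\bg)$ in which $g_0$ and $g_1$ are constant.
\end{Lemma}

\begin{proof}
Start with any presentation $(P,\bg)$ of the solution $M$. Since $\Theta_{\bg^{-1},\bg}$ is surjective, there is $Y\in\YY_\lambda$ such that
\begin{equation}\label{eq:connection}
C_a:=g_a^{-1}\partial g_a+g_a^{-1}Y^{[a]}g_a\ \in\ \cZ_{\mu^a}\qquad(a=0,1).
\end{equation}

Define $U_0=1$ and $U_{r+1}=-\int_0^tYU_r$. As $Y$ is strictly upper triangular, $U_r=0$ for $r\ge n$. So $U=\sum_rU_r$ is a unipotent polynomial matrix, and $\partial U=-YU$. The monomials of $Y$ have $\lambda$-weight less than $-n$, and integration adds $n$. By induction, the monomials of $U-1$ have negative $\lambda$-weight. Hence $\dot w_\lambda U\dot w_\lambda^{-1}$ preserves degree, and $PU$ is adapted to $M$.

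Put $\tilde g_a=(U^{[a]})^{-1}g_a$. Then $(PU,\tilde\bg)$ is a presentation of $M$, and $\partial U=-YU$ gives
\[
\tilde g_a^{-1}\partial\tilde g_a=g_a^{-1}Y^{[a]}g_a+g_a^{-1}\partial g_a=C_a .
\]
Fix $a$, and write $\tilde g_a=\tilde g_a(0)\,T$. Then $T(0)=1$ and $\partial T=TC_a$. So $T=\sum_rT_r$, where $T_0=1$ and $T_{r+1}=\int_0^tT_rC_a$. By \eqref{eq:connection}, the monomials of $C_a$ have $\mu^a$-weight greater than $-n$. By induction, the monomials of $T-1$ have positive $\mu^a$-weight. Hence $\dot w_{\mu^a}T\dot w_{\mu^a}^{-1}\in I$, and
\[
(PU)^{[a]}\,\tilde g_a(0)=(PU)^{[a]}\,\tilde g_a\,T^{-1}\ \in\ \eta_a\,I\,t^K\dot w_{\mu^a}T^{-1}=\eta_a\,I\,t^K\dot w_{\mu^a}.
\]
Thus $PU$ and the constant pair $(\tilde g_0(0),\tilde g_1(0))$ form a presentation of $M$.
\end{proof}

By Proposition \ref{prop:points}, there are $\klr$ solutions. Choose a presentation with constant matrices for each of them. Lemmas \ref{lem:same} and \ref{lem:different} then give Theorem \ref{thm:diagonal}.

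\section{Expansions of $k$-Schur functions}\label{sec:expansions}

We can now prove the conjecture of Lapointe, Lascoux and Morse.

\begin{Theorem}\label{thm:main}
For all $k\geq1$ and all $k$-bounded partitions $\lambda,\mu,\nu$,
\[
\klr\le\lr .
\]
More precisely, if $|\lambda|=|\mu|+|\nu|>0$, then $\klr\le\dim\mathcal D^{\lambda,(k)}_{\mu,\nu}\le\lr$.
\end{Theorem}

\begin{proof}
Both coefficients vanish unless $|\lambda|=|\mu|+|\nu|$, and both equal $1$ when the three partitions are empty. In the remaining case, take $\bg_1,\dots,\bg_c$ from Theorem \ref{thm:diagonal}. The matrix of values $\Delta_{\bg_s}(\bg_r^{-1})$ is diagonal and invertible. So $\Delta_{\bg_1},\dots,\Delta_{\bg_c}$ are linearly independent, which gives the first inequality. The second follows from Proposition \ref{prop:highest} and \eqref{eq:dimH}.
\end{proof}

\begin{Remark}
The coefficients are not monotone in $k$, so the theorem cannot be proved by raising $k$ one step at a time. For $\mu=(1,1,1)$, $\nu=(1)$ and $\lambda=(2,1,1)$, the coefficient $\klr$ is $1$ for $k=2$, is $0$ for $k=3$, and is $1$ for large $k$.
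\end{Remark}

By \eqref{eq:d=c}, the theorem bounds the non-commutative expansions for all shapes.

\begin{Corollary}
If $w_\lambda=w\,w_\mu$ and $|\lambda|=\ell(w)+|\mu|$, then the coefficient of $\uu_w$ in $\nckschur_\nu$ is at most the coefficient of $s_\nu$ in the skew Schur function $s_{\lambda/\mu}$.
\end{Corollary}

Necessary conditions for $\lr\neq0$ now apply for every $k$. For instance, \cite[Theorem 11]{Ful00} gives the following.

\begin{Corollary}
If $\kschur_\lambda$ occurs in $\kschur_\mu\kschur_\nu$, then $\mu$, $\nu$ and $\lambda$, padded with zeros, are the spectra of Hermitian matrices $A$, $B$ and $A+B$. In particular, they satisfy all of Horn's inequalities.
\end{Corollary}

We turn to the variety of complete flags in $\CC^n$. For $u,v,w\in S_n$ and $d=(d_1,\dots,d_{n-1})$, let $c^{w,d}_{u,v}$ be the coefficient of $q^d\sigma_w$ in the quantum product $\sigma_u*\sigma_v$. Put $d_0=d_n=0$. We use the following form of Peterson's isomorphism.

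\begin{Theorem}[\cite{LS10}; see also \cite{LL12}]\label{thm:peterson}
Let $u,v,w\in S_n$, and let $\alpha,\beta,\gamma\in\ZZ^n$ each have sum zero. Suppose that for $1\le i\le n$,
\[
w_\mu(i)=u(i)+n\alpha_i,\qquad w_\nu(i)=v(i)+n\beta_i,\qquad w_\lambda(i)=w(i)+n\gamma_i .
\]
Then $\klr=c^{w,d}_{u,v}$, where $d_i=\sum_{j\le i}(\gamma_j-\alpha_j-\beta_j)$.
\end{Theorem}

Let $\code(u)_i=\#\{j>i:u(j)<u(i)\}$. For $\theta\in\ZZ^n$, let $\mathcal P(\theta)$ be the number of multisets of vectors $e_i-e_j$, $i<j$, with sum $\theta$.

\begin{Theorem}\label{thm:flags}
We have $c^{w,d}_{u,v}\le\mathcal P(\theta)$, where
\[
\theta_i=\code(w)_i-\code(u)_i-\code(v)_i+(n-i+1)d_i-(n-i)d_{i-1}.
\]
In particular, the structure constants of Schubert polynomials satisfy
\[
c^w_{u,v}\le\mathcal P\big(\code(w)-\code(u)-\code(v)\big).
\]
\end{Theorem}

\begin{proof}
Choose $\alpha=\beta$ with sum zero, and define $\gamma_i=\alpha_i+\beta_i+d_i-d_{i-1}$. If the differences $\alpha_{i+1}-\alpha_i$ are large, then $\alpha$ and $\gamma$ are strictly increasing. The formulas in Theorem \ref{thm:peterson} then define three elements of $W^0$. By Theorem \ref{thm:main},
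\[
c^{w,d}_{u,v}=\klr\le c^{\lambda'}_{\mu',\nu'}\le\mathcal P(\mu'+\nu'-\lambda').
\]
The last inequality is classical: $c^{\lambda'}_{\mu',\nu'}$ is at most the multiplicity of the weight $\lambda'-\mu'$ in $V_{\nu'}$, and $V_{\nu'}$ is a quotient of a Verma module.

By Lemma \ref{lem:columns}, we have $\mu'_i=\sum_{j>i}(\alpha_j-\alpha_i)-\code(u)_i$, and similarly for $\nu'$ and $\lambda'$. Put $\delta=\gamma-\alpha-\beta$. Then
\[
\mu'_i+\nu'_i-\lambda'_i=\code(w)_i-\code(u)_i-\code(v)_i-\sum_{j>i}(\delta_j-\delta_i).
\]
Since $\delta_i=d_i-d_{i-1}$ and $\sum_{j>i}\delta_j=-d_i$, the right side is $\theta_i$. The structure constants of Schubert polynomials are the case $d=0$, with $n$ chosen so that $u,v,w\in S_n$.
\end{proof}

The last example compares the bounds with a product computed in \cite{BSS12}.

\begin{Example}
Let $k=4$, $\mu=(3,1)$ and $\nu=(2,1)$. The Littlewood--Richardson rule gives
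\[
s_{31}s_{21}=s_{52}+s_{511}+s_{43}+2s_{421}+s_{4111}+s_{331}+s_{322}+s_{3211},
\]
while
\[
s^{(4)}_{31}s^{(4)}_{21}=s^{(4)}_{4111}+s^{(4)}_{331}+s^{(4)}_{322}+s^{(4)}_{3211}.
\]
So Theorem \ref{thm:main} is an equality for four of the six $4$-bounded shapes in the first product. For $\lambda=(3,2,2)$, the values of $w_\mu$, $w_\nu$ and $w_\lambda$ on $1,\dots,5$ are
\[
[-1,1,2,5,8],\qquad[-1,1,3,5,7],\qquad[-2,-1,2,6,10].
\]
By Theorem \ref{thm:peterson}, $\klr$ is the coefficient of $q_1q_4\,\sigma_{34215}$ in $\sigma_{41253}*\sigma_{41352}$. Here $\theta=e_1-e_2$ and $\mathcal P(\theta)=1$, so the bound of Theorem \ref{thm:flags} is attained.
\end{Example}

\begin{thebibliography}{BMPS20}

\bibitem[Ati57]{Ati57}
M.~F. Atiyah.
Complex analytic connections in fibre bundles.
\emph{Trans. Amer. Math. Soc.}, 85:181--207, 1957.

\bibitem[BBTZ11]{BBTZ11}
C.~Berg, N.~Bergeron, H.~Thomas, and M.~Zabrocki.
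Expansion of $k$-Schur functions for maximal $k$-rectangles within the affine nilCoxeter algebra.
arXiv:1107.3610, 2011.

\bibitem[BD]{BD}
A.~Beilinson and V.~Drinfeld.
Quantization of Hitchin's integrable system and Hecke eigensheaves.
Preprint.

\bibitem[Bea96]{Bea96}
A.~Beauville.
Conformal blocks, fusion rules and the Verlinde formula.
\emph{Israel Math. Conf. Proc.}, 9:75--96, 1996.

\bibitem[Bel04]{Bel04}
P.~Belkale.
Invariant theory of $GL(n)$ and intersection theory of Grassmannians.
\emph{Int. Math. Res. Not.}, 2004(69):3709--3721, 2004.

\bibitem[BMPS20]{BMPS20}
J.~Blasiak, J.~Morse, A.~Pun, and D.~Summers.
$k$-Schur expansions of Catalan functions.
\emph{Adv. Math.}, 371:107209, 2020.

\bibitem[BSS12]{BSS12}
C.~Berg, F.~Saliola, and L.~Serrano.
Combinatorial expansions for families of non-commutative $k$-Schur functions.
arXiv:1208.4857, 2012.

\bibitem[DSW07]{DSW07}
H.~Derksen, A.~Schofield, and J.~Weyman.
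On the number of subrepresentations of a general quiver representation.
\emph{J. Lond. Math. Soc. (2)}, 76:135--147, 2007.

\bibitem[Ful97]{Ful97}
W.~Fulton.
\emph{Young Tableaux}.
Cambridge University Press, 1997.

\bibitem[Ful00]{Ful00}
W.~Fulton.
Eigenvalues, invariant factors, highest weights, and Schubert calculus.
\emph{Bull. Amer. Math. Soc.}, 37:209--249, 2000.

\bibitem[Kle74]{Kle74}
S.~L. Kleiman.
The transversality of a general translate.
\emph{Compositio Math.}, 28:287--297, 1974.

\bibitem[Lam06]{Lam06}
T.~Lam.
Affine Stanley symmetric functions.
\emph{Amer. J. Math.}, 128:1553--1586, 2006.

\bibitem[Lam08]{Lam08}
T.~Lam.
Schubert polynomials for the affine Grassmannian.
\emph{J. Amer. Math. Soc.}, 21:259--281, 2008.

\bibitem[Las01]{Las01}
A.~Lascoux.
Ordering the affine symmetric group.
In \emph{Algebraic Combinatorics and Applications}, pages 219--231. Springer, 2001.

\bibitem[LL12]{LL12}
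N.~C. Leung and C.~Li.
Gromov--Witten invariants for $G/B$ and Pontryagin product for $\Omega K$.
\emph{Trans. Amer. Math. Soc.}, 364:2567--2599, 2012.

\bibitem[LLM03]{LLM03}
L.~Lapointe, A.~Lascoux, and J.~Morse.
Tableau atoms and a new Macdonald positivity conjecture.
\emph{Duke Math. J.}, 116:103--146, 2003.

\bibitem[LM03]{LM03}
L.~Lapointe and J.~Morse.
Schur function analogs for a filtration of the symmetric function space.
\emph{J. Combin. Theory Ser. A}, 101:191--224, 2003.

\bibitem[LM05]{LM05}
L.~Lapointe and J.~Morse.
Tableaux on $k+1$-cores, reduced words for affine permutations, and $k$-Schur expansions.
\emph{J. Combin. Theory Ser. A}, 112:44--81, 2005.

\bibitem[LM07]{LM07}
L.~Lapointe and J.~Morse.
A $k$-tableau characterization of $k$-Schur functions.
\emph{Adv. Math.}, 213:183--204, 2007.

\bibitem[LM08]{LM08}
L.~Lapointe and J.~Morse.
Quantum cohomology and the $k$-Schur basis.
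\emph{Trans. Amer. Math. Soc.}, 360:2021--2040, 2008.

\bibitem[LS10]{LS10}
T.~Lam and M.~Shimozono.
Quantum cohomology of $G/P$ and homology of affine Grassmannian.
\emph{Acta Math.}, 204:49--90, 2010.

\bibitem[MO07]{MO07}
A.~Marian and D.~Oprea.
The level-rank duality for non-abelian theta functions.
\emph{Invent. Math.}, 168:225--247, 2007.

\bibitem[MS16]{MS16}
J.~Morse and A.~Schilling.
Crystal approach to affine Schubert calculus.
\emph{Int. Math. Res. Not.}, 2016(8):2239--2294, 2016.

\bibitem[PS86]{PS86}
A.~Pressley and G.~Segal.
\emph{Loop Groups}.
Oxford University Press, 1986.

\bibitem[Yu26]{Yu26}
T.~Yu.
Two-row Schur times Schubert via parallel classes of positroid varieties.
arXiv:2611.07351, 2026.

\end{thebibliography}
\end{document}
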